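\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\Large\bf On steady states of the Landau--Coulomb equation\\ between two plates, far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Landau equation describes particles which interact through Coulomb collisions. When the particles are confined by walls at different temperatures, steady states have been constructed only as small perturbations of a Maxwellian.

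We prove that, between two parallel plates, a steady state exists for all wall temperatures, all tangential wall velocities, all positive accommodation coefficients and every total mass. It is a weak solution with neither renormalization nor defect measure, and it satisfies the boundary condition with equality. For plates at rest it has moments of every order, and it carries a constant heat flux from the hotter plate to the colder one.

The main obstacle is a possible condensation of the gas at zero temperature. We exclude it by using a feature which usually counts against the Coulomb interaction: fast particles hardly collide, and so they reach every point of the slab.
\end{abstract}

\section{Introduction}

Heat transfer and shear flow between two plates are the basic examples of non-equilibrium steady states in kinetic theory. These states are not explicit, and their existence is already a difficult question, because the stationary equation controls fluxes rather than densities. For the Boltzmann equation with angular cutoff, Arkeryd and Nouri obtained large $L^1$ solutions in a slab, first with a truncation at small velocities \cite{AN95} and then without it, for a prescribed weighted mass \cite{AN98,AN00}. Small variations of the wall temperature in general domains are treated in \cite{EGKM}.

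Much less is known for the Landau equation, whose collision operator is a nonlocal diffusion and has no splitting into gain and loss terms. For large inhomogeneous data, the Cauchy problem has renormalized solutions with a defect measure \cite{V96}. Near a Maxwellian there is a global theory on the torus \cite{Guo} and in domains with isothermal walls \cite{CM,OW}. Steady states driven by a non-isothermal wall were obtained only very recently, by Kim and Seo \cite{KS}. They work in smooth bounded domains and also prove local uniqueness and stability, under the assumption that the wall temperature is close to a constant. To our knowledge, no existence result without smallness is available for such states, in any geometry. We prove one here for the slab.

The method comes from a different field. In their study of the voltage-conductance equation for neural networks, Perthame and Salort \cite{PS} consider a stationary equation with transport across an interval, diffusion in a second variable, and re-injection of the outgoing flux. They observe that the flux is constant across the interval, and that the boundary term in the entropy balance has a sign. This bounds the Fisher information in the diffusive variable. An interpolation with the equation then gives Besov regularity of the flux density, and an estimate with a singular weight takes care of the set where the transport speed vanishes. They also control boundary fluxes by combinations of multipliers, and propose an upwind scheme for existence. We follow this chain of arguments.

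Two new ingredients are needed, since the diffusion is now produced by the solution itself and degenerates at large speeds. The first is a lower bound on the number of fast particles at each point, from which ellipticity follows. The second is a multiplier, odd in the normal velocity, which prevents mass from escaping to infinity parallel to the plates.

Section~\ref{sec:model} describes the equation and its difficulties. In section~\ref{sec:steady} we construct steady states for arbitrary plates (Theorem~\ref{thm:main}). Section~\ref{sec:rest} deals with plates at rest, for which we bound all moments and determine the direction of the heat flux (Theorem~\ref{thm:rest}). We do not prove uniqueness, stability or smoothness. For plates in relative motion we prove that the energy fluxes at the walls are finite and balance, but not that the tangential kinetic energy in the bulk is finite.

\section{The Landau equation between two plates}\label{sec:model}

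The density $f(x,v)\ge0$ of particles with position $x\in(0,1)$ and velocity $v=(v_1,v_\perp)\in\R\times\R^2$ solves
\begin{equation}\label{eq:landau}
v_1\,\p_xf=Q(f),\qquad \int_0^1\!\!\int_{\R^3}f\,dv\,dx=M,
\end{equation}
where
$$
Q(f)=\dv\int_{\R^3}k(r)\,A(z)\,\big(f_*\nabla f-f\,\nabla f_*\big)\,dv_*,\qquad A(z)=|z|^2\mathrm{Id}-z\otimes z,\qquad k(r)=r^{-3}.
$$
Here $z=v-v_*$, $r=|z|$, gradients act on velocities, and a star means evaluation at $v_*$. The plates are located at $x=b\in\{0,1\}$, and the parameters are
\begin{itemize}\itemsep0pt
\item $M>0$, the total mass;
\item $T_b>0$, the temperature of plate $b$;
\item $U_b\in\R^3$, its velocity, with $U_b\cdot e_1=0$;
\item $\al_b\in(0,1]$, its accommodation coefficient.
\end{itemize}
The width is not a further parameter, since $\ell^{-1}f(x/\ell,v)$ solves the same problem on $(0,\ell)$.

\medskip\noindent\underline{Boundary conditions.} The outgoing velocities are $\Sigma_0=\{v_1<0\}$ and $\Sigma_1=\{v_1>0\}$. We write $\check v=(-v_1,v_\perp)$ and denote by $\gamma_b$ the trace of $f$ at $x=b$. Maxwell's condition reads
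\begin{equation}\label{eq:bc}
\gamma_b(v)=(1-\al_b)\,\gamma_b(\check v)+\al_b\,j_b\,\mu_b(v)\quad\text{for }\check v\in\Sigma_b,\qquad j_b=\int_{\Sigma_b}|v_1|\gamma_b\,dv,
\end{equation}
with $\mu_b=(2\pi T_b^2)^{-1}e^{-|v-U_b|^2/(2T_b)}$, so that $\int_{\Sigma_b}|v_1|\mu_b=1$. Diffuse reflection is the case $\al_b=1$. The heat received by plate $b$ and the Darroz\`es--Guiraud information \cite{DG} are
$$
q_b=\frac{\al_b}2\int_{\Sigma_b}|v_1|\,|v-U_b|^2(\gamma_b-j_b\mu_b)\,dv,\qquad
\cE_b=\int_{\Sigma_b}|v_1|\,\gamma_b\ln\frac{\gamma_b}{j_b\mu_b}\,dv .
$$
By Jensen's inequality, $\cE_b\ge0$.

\medskip\noindent\underline{Notations.} Constants $c,C>0$ depend only on the parameters above, unless we say otherwise. With $\la v\ra=(1+|v|^2)^{1/2}$, we set
$$
\rho=\int f\,dv,\qquad \rho_s=\int\la v\ra^sf\,dv,\qquad
I=\int\la v\ra^{-3}\Big(|\nabla\sqrt f|^2+|v\wedge\nabla\sqrt f|^2\Big)dv .
$$
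For a pair of velocities and a test function $\varphi$, we put
$$
F=ff_*,\qquad\Phi=\varphi+\varphi_*,\qquad\Lambda=(1+|v|^2+|v_*|^2)^{1/2},\qquad L=z\wedge(\nabla_v-\nabla_{v_*}).
$$
The three components of $L$, used as in \cite{GS}, generate the rotations of $z$ at fixed $v+v_*$. They are divergence free and annihilate $r$ and $\Lambda$. Since $A(z)X\cdot Y=(z\wedge X)\cdot(z\wedge Y)$, the entropy dissipation and the symmetrized weak form of $Q$ are
\begin{equation}\label{eq:Hform}
D=2\iint k\,|L\sqrt F|^2\,dv\,dv_*,\qquad
\la Q(f),\varphi\ra=-\iint k\,\sqrt F\;L\sqrt F\cdot L\Phi\,dv\,dv_* .
\end{equation}
This is the form used by Villani for H-solutions \cite{V98}. We have $L\Phi=z\wedge(\nabla\varphi-\nabla\varphi_*)$, which vanishes for $\varphi=1,v,|v|^2$, and
\begin{equation}\label{eq:LL}
L\cdot L\Phi=A(z):(\nabla^2\varphi+\nabla^2\varphi_*)-4z\cdot(\nabla\varphi-\nabla\varphi_*).
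\end{equation}

\noindent\underline{Main difficulties.} For a compactly supported test function, \eqref{eq:Hform} gives $|\la Q(f),\varphi\ra|\le C_\varphi\,\rho\sqrt D$. To avoid renormalization we therefore need $\rho\in L^2(0,1)$. The natural bounds concern only the mass, the pressure $\int v_1^2f\,dv$ and $\int D\,dx$, and they are all compatible with a very cold and very dense Maxwellian layer. Desvillettes' estimate of the Fisher information by $D$ \cite{Des} does not apply directly, because it requires bounds on the local mass, energy and entropy.

A second difficulty is that the pressure does not see particles with small $v_1$ and large $v_\perp$. An approximate solution could lose mass in this region, where collisions between two fast particles with close velocities are singular.

\section{The steady state for arbitrary plates}\label{sec:steady}

\begin{defi}
A weak solution of \eqref{eq:landau}, \eqref{eq:bc} is a function $f\ge0$ of mass $M$, with $\rho\in L^2(0,1)$ and $I,D\in L^1(0,1)$, for which there are nonnegative $\gamma_0,\gamma_1\in L^1(|v_1|dv)$ satisfying \eqref{eq:bc} and
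\begin{equation}\label{eq:weak}
\int v_1\gamma_1\varphi(1,v)\,dv-\int v_1\gamma_0\varphi(0,v)\,dv-\int_0^1\!\!\int v_1f\,\p_x\varphi\,dv\,dx=\int_0^1\la Q(f),\varphi\ra\,dx
\end{equation}
for all $\varphi\in C_c^\infty([0,1]\times\R^3)$.
\end{defi}

All the integrals in \eqref{eq:weak} converge absolutely, and the traces are determined by $f$.

\begin{thm}\label{thm:main}
For all $M>0$, $T_b>0$, $U_b\perp e_1$ and $\al_b\in(0,1]$, problem \eqref{eq:landau}, \eqref{eq:bc} has a weak solution with the following properties.

\noindent(i) We have $\rho\ge c$ almost everywhere, $\rho_{1/20}\in L^2(0,1)$ and $f\in L^{183/181}((0,1)\times\R^3)$.

\noindent(ii) For $\psi\in C_c^\infty(\R^3)$, the flux $v_1\psi f$ belongs to the Besov space $B^{2/5}_{1,\infty}((0,1)\times\R^3)$. That is, its increments of step $h$ are $O(|h|^{2/5})$ in $L^1$.

\noindent(iii) The traces belong to $L^1(|v_1|\la v\ra^2dv)$, and $\int v_1\varphi\gamma_0=\int v_1\varphi\gamma_1$ for $\varphi=1,v,|v|^2$.

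\noindent(iv) The Clausius inequality holds,
\begin{equation}\label{eq:clausius}
\int_0^1D\,dx+\al_0\cE_0+\al_1\cE_1\le\frac{q_0}{T_0}+\frac{q_1}{T_1},
\end{equation}
and $\int_0^1D\,dx>0$ whenever $(T_0,U_0)\ne(T_1,U_1)$.
\end{thm}

The proof goes as follows. We first compare the wall fluxes and the entropy dissipation with the pressure, and bound the pressure from above. Next we show that three fixed balls of large velocities carry a mass comparable to the pressure at every point. Collisions with these three populations yield the Fisher information. This gives $\rho_{1/20}\in L^2$ and a lower bound on the pressure. Compactness then follows as in \cite{PS}. Every estimate is proved on an approximate problem, whose solvability is checked in section~\ref{sec:exist}.

\subsection{An upwind approximation}

Let $N$ be a large integer and $\e=1/N$. We define $Q_\e$ by replacing $k$ with $k_\e=(r^2+\e^2)^{-3/2}$. The unknowns are functions $f_1,\dots,f_N$ of $v$. We complete them by
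$$
f_0(v)=(1-\al_0)f_1(\check v)+\al_0j_0\mu_0(v),\qquad f_{N+1}(v)=(1-\al_1)f_N(\check v)+\al_1j_1\mu_1(v),
$$
where $j_0=\int_{\Sigma_0}|v_1|f_1$ and $j_1=\int_{\Sigma_1}|v_1|f_N$. The upwind value at the node $x_i=i\e$ is
$$
\hat f_i=f_i\ind_{v_1>0}+f_{i+1}\ind_{v_1<0},\qquad0\le i\le N.
$$
Thus $\gamma_0:=\hat f_0$ and $\gamma_1:=\hat f_N$ satisfy \eqref{eq:bc}. The scheme is
\begin{equation}\label{eq:scheme}
v_1\frac{\hat f_i-\hat f_{i-1}}\e=Q_\e(f_i)+\e\dv(\nabla f_i+vf_i),\quad1\le i\le N,\qquad\e\sum_{i=1}^N\int f_i\,dv=M .
\end{equation}
We call the last term of the equation the thermostat. We identify $(f_i)$ with the step function $f=f^\e$ equal to $f_i$ on $(x_{i-1},x_i)$. Until we pass to the limit, $D$ is computed with $k_\e$.

\begin{lemma}\label{lem:exist}
System \eqref{eq:scheme} has a nonnegative solution with $f_i,\nabla f_i\in L^2(e^{\delta|v|^2}dv)$ for some $\delta=\delta(\e)>0$. With $J=4\int|\nabla\sqrt f|^2dv$, it satisfies
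\begin{equation}\label{eq:entropy}
\int_0^1(D+\e J)\,dx+\sum_b\al_b\cE_b\le3\e M+\sum_b\frac{q_b}{T_b}.
\end{equation}
If $U_0=U_1=0$, it can be chosen invariant under the rotations of $v$ around $e_1$.
\end{lemma}

We fix such a solution. From now on $\e$ is small, and the constants do not depend on it, except in section~\ref{sec:exist}. For $\varphi\in C^2(\R^3)$ with derivatives of polynomial growth, \eqref{eq:scheme} gives
\begin{equation}\label{eq:balance}
\int v_1\varphi\,\hat f_i\,dv-\int v_1\varphi\,\gamma_0\,dv=\int_0^{x_i}\Big[\la Q_\e(f),\varphi\ra+\e\int f\,(\Delta\varphi-v\cdot\nabla\varphi)\,dv\Big]dx .
\end{equation}
When $i=N$ and $\varphi$ is even in $v_1$, the left-hand side equals
\begin{equation}\label{eq:even}
\sum_b\al_b\int_{\Sigma_b}|v_1|\,\varphi\,(\gamma_b-j_b\mu_b)\,dv .
\end{equation}

The collision term is always estimated in the same way. Let $\cZ\subset\R^6$ be defined by a condition on $r$ and $\Lambda$. It is invariant under the flows of $L$, so we may integrate by parts in \eqref{eq:Hform} on its complement without boundary term. On $\cZ$ we use the Cauchy--Schwarz inequality. We find
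\begin{equation}\label{eq:split}
\Big|\la Q_\e(f),\varphi\ra-\frac12\iint_{\cZ^c}k_\e F\;L\cdot L\Phi\Big|\le\sqrt D\,\Big(\iint_{\cZ}F\,\frac{|\nabla\varphi-\nabla\varphi_*|^2}r\Big)^{1/2}.
\end{equation}
If $H$ denotes the maximum of $|\nabla^2\varphi|$ on the segment $[v,v_*]$, then
\begin{equation}\label{eq:H}
r^{-1}|\nabla\varphi-\nabla\varphi_*|^2\le rH^2,\qquad k_\e|L\cdot L\Phi|\le CH/r .
\end{equation}

\subsection{Basic estimates on the fluxes}

We measure all quantities against the pressure
$$
P=\max_{0\le i\le N}\int v_1^2\hat f_i\,dv>0 .
$$
Since $f_i\le\hat f_{i-1}+\hat f_i$, a bound on a moment at the nodes also holds in the cells, up to a factor $2$. In particular $\int v_1^2f\,dv\le2P$.

\begin{lemma}\label{lem:basic}
We have $cP\le j_b\le CP$ and
\begin{equation}\label{eq:basic}
\int|v_1|\la v\ra^2\gamma_b\,dv+\cE_b+\int_0^1(D+\e\rho_2)\,dx\le CP .
\end{equation}
\end{lemma}

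\pf{Lemma~\ref{lem:basic}} The incoming part of $\gamma_b$ is at least $\al_bj_b\mu_b$, whence $j_b\le CP$. The choice $\varphi=|v|^2$ in \eqref{eq:balance}, \eqref{eq:even} gives
$$
\sum_b\al_b\int_{\Sigma_b}|v_1||v|^2\gamma_b+2\e\int_0^1\!\!\int|v|^2f\le C(j_0+j_1)+6\e M .
$$
Together with \eqref{eq:bc} and \eqref{eq:entropy}, this bounds both the left-hand side of \eqref{eq:basic} and $\e\int J$ by $C(P+\e)$. Next, $\rho=-\int v_1\p_{v_1}f\le(2PJ)^{1/2}$, so that
$$
\e M^2\le\e\int_0^1\rho^2dx\le CP(P+\e).
$$
For small $\e$ this forces $P\ge\e$, and \eqref{eq:basic} follows.

By \eqref{eq:balance} with $\varphi=v_1$, the oscillation of $i\mapsto\int v_1^2\hat f_i$ is at most $\e(2MP)^{1/2}\le(2M\e)^{1/2}P$. Hence
\begin{equation}\label{eq:Plow}
\int v_1^2\hat f_i\,dv\ge P/2,\qquad0\le i\le N .
\end{equation}
At the plates we deduce $P^2/4\le\int|v_1|\gamma_b\int|v_1|^3\gamma_b\le Cj_bP$. \qed

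\begin{lemma}\label{lem:normal}
We have $P\le C$. Moreover $\max_i\int|v_1|^p\hat f_i\,dv\le C_p$ for every integer $p\ge2$.
\end{lemma}

\pf{Lemma~\ref{lem:normal}} For $p\ge4$, take $\varphi=(v_1-2)_+^{p-1}$ and $\cZ=\{r<1\}$, and set $m(x)=\int_{|v_1|\ge1}|v_1|^{p-3}f\,dv$. If $r<1$ and $H\ne0$, then $v_1$ and $v_{*1}$ are larger than $1$ and comparable. So \eqref{eq:split} and \eqref{eq:H} give $|\la Q_\e(f),\varphi\ra|\le C(\sqrt D+\rho)m$. Since $v\cdot\nabla\varphi\ge0$, the thermostat contributes at most $C\e m$.

Let $o_1=\int v_1\varphi\gamma_1$ and $o_0=\int|v_1|\varphi(\check v)\gamma_0$ be the outgoing fluxes. From \eqref{eq:balance} and \eqref{eq:bc},
$$
\int v_1\varphi\hat f_i\le(1-\al_0)\,o_0+CS,\qquad S:=P+\int_0^1(1+\rho+\sqrt D)\,m\,dx .
$$
For $i=N$ this reads $o_1\le(1-\al_0)o_0+CS$. Exchanging the plates, $o_0\le(1-\al_1)o_1+CS$. Therefore $o_0+o_1\le CS$, and $\int|v_1|^p\hat f_i\le C_pS$ for all $i$.

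For $p=4$ we have both $m\le2P$ and $m\le(2P\rho)^{1/2}$, so $S\le CP$ by \eqref{eq:basic}. Summing \eqref{eq:Plow} over the interior nodes, we obtain
$$
\frac P4\le\int_0^1\!\!\int v_1^2f\le\Big(M\int_0^1\!\!\int v_1^4f\Big)^{1/2}\le CP^{1/2}.
$$
Thus $P\le C$, which settles the cases $p\le4$. For $p\ge5$, $m$ is bounded by induction, and so is $S$. \qed

\subsection{Fast particles cross the slab}

The number of particles emitted with speed $V$ is of order $e^{-CV^2}P$. We show that crossing the slab reduces it by a factor no worse than $e^{-CV}$.

\begin{lemma}\label{lem:fast}
There are $V\ge20$ and $c>0$ such that, for each of the three points
$$
u^1=Ve_1,\qquad u^2=V(e_1+e_2),\qquad u^3=V(e_1+e_3),
$$
we have $\int_{B(u^l,V/10)}f_i\,dv\ge cP$ for $1\le i\le N$.
\end{lemma}

\pf{Lemma~\ref{lem:fast}} Let $u$ be one of these points, $B=B(u,V/10)$ and $B'=B(u,V/5)$. Let $K\ge1$ and $\lambda=KV$. In this proof $c,C$ are independent of $K$ and $V$, and $C_K$ is independent of $V$. Take a smooth $0\le\chi\le1$, equal to $1$ on $B(0,1/20)$ and supported in $B(0,1/10)$. We define
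$$
w=e^{-\lambda\la v-u\ra},\qquad\varphi=\chi\Big(\frac{v-u}V\Big)w,\qquad y_i=\int v_1\varphi\,\hat f_i\,dv+e^{-KV^2/20}P .
$$
Then $|\nabla\varphi|\le C\lambda w\ind_B$ and $|\nabla^2\varphi|\le C\lambda^2w\ind_B$. Also $w\le\varphi+e^{-KV^2/20}$, and $v_1\ge4V/5$ on $B'$. Hence
\begin{equation}\label{eq:mi}
m_i:=\int_{B'}wf_i\,dv\le\frac CV\,y_i,\qquad1\le i\le N .
\end{equation}

We apply \eqref{eq:split} in the cell $i$ with $\cZ=\{r<1/\lambda\}$. On $\cZ$, $H$ vanishes unless $v,v_*\in B'$, and $H^2\le C\lambda^4ww_*$. The right-hand side of \eqref{eq:split} is thus at most $C\lambda^{3/2}\sqrt D\,m_i$. On $\cZ^c$, formula \eqref{eq:LL} gives
$$
k_\e|L\cdot L\Phi|\le C\lambda^2r^{-1}\big(w\ind_B+(w\ind_B)_*\big).
$$
For $v\in B$ we separate the partners with $v_{*1}>V/2$, whose mass is at most $8P/V^2$, from the others, for which $r\ge2V/5$. Since $P\le C$,
$$
\int_{r\ge1/\lambda}\frac{f_*}r\,dv_*\le\frac{8\lambda P}{V^2}+\frac{5\rho}{2V}\le C\,\frac{K+\rho}V .
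$$
Finally the thermostat contributes at most $C\lambda^2m_i$ in absolute value. With \eqref{eq:balance} and \eqref{eq:mi}, these three bounds yield
$$
y_i-y_{i-1}\ge-\e\,\Gamma_i\,y_i,
$$
where $\Gamma_i$ is the value of $C_KV(1+\rho+\sqrt D)$ in the cell $i$. Consequently $y_i\ge e^{-\e\Gamma_i}y_{i-1}$. By Lemmas~\ref{lem:basic} and~\ref{lem:normal}, $\e\sum_i\Gamma_i\le C_KV$, and so $y_i\ge e^{-C_KV}y_0$.

On $B(u,1)$ we have $\varphi\ge e^{-2\lambda}$ and $\mu_0\ge e^{-C_0V^2}$, where $C_0>0$ depends only on $T_0$ and $U_0$. Since $j_0\ge cP$, we get $y_0\ge cPe^{-2KV-C_0V^2}$. Therefore
$$
2V\int_Bf_i\,dv\ge\int v_1\varphi\hat f_i\,dv\ge P\Big(c\,e^{-C_0V^2-C_KV}-e^{-KV^2/20}\Big).
$$
We choose $K=20(C_0+1)$, and then $V$ so large that the bracket is positive. \qed

\subsection{Gradient estimates in $v$}

The number $V$ is now fixed. The next argument is a localized form of that of Desvillettes \cite{Des}; see also \cite{Ji} for sharper weights in the homogeneous setting. Lemma~\ref{lem:fast} replaces the bounds on mass, energy and entropy which are assumed there.

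\begin{lemma}\label{lem:fisher}
We have $I\le C(D/P+\rho)$, and hence $\int_0^1I\,dx\le C$.
\end{lemma}

\pf{Lemma~\ref{lem:fisher}} Let $0\le\chi^l\le1$ be smooth, equal to $1$ on $B(u^l,V/10)$ and supported in $B(u^l,V/8)$. Set $m^l=\int\chi^lf\ge cP$, and let $\bar u^l\in B(u^l,V/8)$ be the barycenter of $\chi^lf$. Since $z$ is curl free in $v_*$, an integration by parts gives
$$
\int\chi^l_*\sqrt{f_*}\;L\sqrt F\,dv_*=m^l\,(v-\bar u^l)\wedge\nabla\sqrt f+\frac{\sqrt f}2\int f_*\;z\wedge\nabla\chi^l_*\,dv_* .
$$
The last integral is bounded by $C\la v\ra P$, because $v_{*1}\ge1$ on the support of $\chi^l$. On this support we also have $k_\e\ge c\la v\ra^{-3}$. By the Cauchy--Schwarz inequality,
$$
\int\la v\ra^{-3}\,\big|(v-\bar u^l)\wedge\nabla\sqrt f\big|^2dv\le C\Big(\frac DP+\rho\Big),\qquad l=1,2,3 .
$$
For $l=2,3$, the vector $\bar u^l-\bar u^1$ lies within $V/4$ of $Ve_l$. Thus, for every $X\in\R^3$,
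$$
|(\bar u^2-\bar u^1)\wedge X|+|(\bar u^3-\bar u^1)\wedge X|\ge V\big(|e_2\wedge X|+|e_3\wedge X|-|X|/2\big)\ge V|X|/2 .
$$
The three vectors $(v-\bar u^l)\wedge X$ therefore control $|X|$, and then $|v\wedge X|$. \qed

\subsection{Square integrability of the density}

\begin{lemma}\label{lem:L2}
With $s=1/20$, we have $P\ge c$, $\rho\ge c$ and
\begin{equation}\label{eq:L2}
\int_0^1\rho_s^2\,dx\le C,\qquad\int|v_1|\la v\ra^{2+s}\gamma_b\,dv+\e\int_0^1\rho_{2+s}\,dx\le C .
\end{equation}
\end{lemma}

\pf{Lemma~\ref{lem:L2}} Let $\kappa=2s=1/10$ and $E=\max_i\int v_1^2\la v\ra^{1+\kappa}\hat f_i\,dv$, which is finite. We first bound $\rho_s$ in terms of $E$, and then prove that $E\le CP$.

\smallskip\noindent{\it First step.} The identity $|v|^2X=(v\cdot X)v-v\wedge(v\wedge X)$ implies $|v||X_1|\le|v_1||X|+|v\wedge X|$. Hence
$$
\int_{|v_1|\le2}\la v\ra^{-1}|\p_{v_1}\sqrt f|^2dv\le CI .
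$$
Let $\theta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Then
$$
\int\la v_\perp\ra^sf\,\p_{v_1}\big(v_1\theta(v_1)\big)\,dv=-2\int\la v_\perp\ra^sv_1\theta\sqrt f\,\p_{v_1}\sqrt f\,dv\le C(EI)^{1/2}.
$$
Moreover $\int_{|v_1|\ge1}\la v\ra^sf\le C(PE)^{1/2}\le CE^{1/2}$. So $\rho_s^2\le CE(1+I)$, and Lemma~\ref{lem:fisher} gives
\begin{equation}\label{eq:rhoE}
\int_0^1\rho_s^2\,dx\le CE .
\end{equation}

\noindent{\it Second step.} We use the multiplier $\varphi=v_1\la v\ra^{1+\kappa}$, in the spirit of the moment lemmas of \cite{LP}. It satisfies $|\nabla^2\varphi|\le C\la v\ra^\kappa$ and $|\nabla^3\varphi|\le C$. With $\cZ=\{r<\Lambda^{-2\kappa}\}$, the right-hand side of \eqref{eq:split} is at most $C\rho\sqrt D$.

On $\cZ^c$ we use that $\varphi$ is odd in $v_1$. The function $L\cdot L\Phi$ changes sign with $(v_1,v_{*1})$, so it vanishes when $v_1=v_{*1}=0$. By \eqref{eq:LL}, its gradient is bounded by $C(r\Lambda^\kappa+r^2)$. When $(v_1,v_{*1})$ is scaled down to zero, neither $r$ nor $\Lambda$ increases. Therefore
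$$
k_\e|L\cdot L\Phi|\le C\,(|v_1|+|v_{*1}|)\,\big(r^{-2}\Lambda^\kappa+r^{-1}\big).
$$
Let $\nu=\min(\la v\ra,\la v_*\ra)$, so that $\Lambda\le C\nu(1+r)$. For $r\ge1$ the last factor is at most $C\nu^\kappa$. For $\Lambda^{-2\kappa}\le r\le1$ it is at most $2\Lambda^{5\kappa}\le C\nu^{1/2}$. By H\"older's inequality,
$$
\iint_{\cZ^c}k_\e F\,|L\cdot L\Phi|\le C\rho\int|v_1|\la v\ra^{1/2}f\le C\rho^{3/2}\Big(\int v_1^2\la v\ra f\Big)^{1/2}\le C\rho^{3/2}P^{1/22}E^{5/11}.
$$
From \eqref{eq:rhoE} and \eqref{eq:basic} we have $\int\rho^{3/2}\le(M\int\rho^2)^{1/2}\le CE^{1/2}$ and $\int\rho\sqrt D\le C(PE)^{1/2}$.

For the thermostat, $|\Delta\varphi-v\cdot\nabla\varphi|\le C|v_1|\la v\ra^{1+\kappa}$. Its contribution is at most $C\e(E\int\rho_2)^{1/2}\le C(PE)^{1/2}$. For the boundary term, we write
$$
v_1^2\la v\ra^{1+\kappa}\le\big(|v_1|\la v\ra^2\big)^{2/3}\big(v_1^4\big)^{1/3}.
$$
Both $\int|v_1|\la v\ra^2\gamma_0$ and $\int v_1^4\gamma_0$ are at most $CP$, by \eqref{eq:basic} and the case $p=4$ in the proof of Lemma~\ref{lem:normal}. Altogether, \eqref{eq:balance} gives
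$$
E\le C\big(P+P^{1/2}E^{1/2}+P^{1/22}E^{21/22}\big),
$$
and thus $E\le CP$. Now \eqref{eq:rhoE} reads $M^2\le\int\rho_s^2\le CP$. This proves the first bound in \eqref{eq:L2} and $P\ge c$. Lemma~\ref{lem:fast} then gives $\rho\ge c$.

\smallskip\noindent{\it Third step.} Take $\varphi=\la v\ra^{2+s}$ and $\cZ=\{r<1\}$. Then $|\la Q_\e(f),\varphi\ra|\le C(\sqrt D+\rho)\rho_s$, which is bounded in $L^1(0,1)$. Also $\Delta\varphi-v\cdot\nabla\varphi\le C-\varphi$. The second bound in \eqref{eq:L2} follows from \eqref{eq:balance}, \eqref{eq:even} and \eqref{eq:bc}. \qed

An $L^2$ bound does not prevent $\rho^2$ from concentrating. The next lemma shows that the collision term does not see such a concentration. The idea of controlling the relative velocity by its normal component and by the entropy dissipation goes back to Cercignani's work on the one-dimensional Boltzmann equation \cite{Cer}.

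\begin{lemma}\label{lem:equi}
The functions $Y^\e(x)=\iint F\min(r,1/r)\,dv\,dv_*$ are equi-integrable on $(0,1)$.
\end{lemma}

\pf{Lemma~\ref{lem:equi}} For $\varphi=v_1^2$ we have $L\cdot L\Phi=4r^2-12z_1^2$ and $|L\Phi|\le2r|z_1|$. Let $0<\delta<1$ and $\cZ=\{\delta<r<1/\delta\}$, where $k_\e\ge c_\delta$. Integrating by parts,
$$
\iint_\cZ F\,(4r^2-12z_1^2)=-2\iint_\cZ\sqrt F\;L\sqrt F\cdot L\Phi\le C_\delta\sqrt D\,\Big(\iint Fz_1^2\Big)^{1/2}.
$$
Since $\iint Fz_1^2\le4P\rho$, we obtain $Y^\e\le\delta\rho^2+C_\delta(\rho+\sqrt{\rho D})$. The first term has integral at most $C\delta$. The second is bounded in $L^{4/3}(0,1)$ for each $\delta$. \qed

\subsection{Besov regularity}

We now use the interpolation of \cite{PS}. The flux has one derivative in $v$, and it has one derivative in $x$ at the price of $3/2$ derivatives in $v$.

Fix $\psi\in C_c^\infty(\R^3)$, on which the constants of this subsection depend. Set $G_i=v_1\psi\hat f_i$. The factor $v_1$ removes the jump of $\hat f_i$ across $v_1=0$. On bounded sets of velocities, $\int|\nabla f|\,dv\le C(\rho+I)$. Hence
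\begin{equation}\label{eq:Gv}
\e\sum_{i=0}^N\|\nabla G_i\|_{L^1(\R^3)}\le C .
\end{equation}

Let $\eta_\delta$ be an even mollifier in $v$, with $0<\delta\le1$, and let $\varphi=\psi\,(\eta_\delta*\beta)$ with $|\beta|\le1$. Then $|\nabla\varphi|\le C\delta^{-1}$ and $|\nabla^2\varphi|\le C\delta^{-2}$, so that $|\nabla\varphi-\nabla\varphi_*|^2\le Cr\delta^{-3}$. Inequality \eqref{eq:split} with $\cZ=\R^6$ gives $|\la Q_\e(f),\varphi\ra|\le C\delta^{-3/2}\rho\sqrt D$. After one integration by parts, the thermostat is at most $C\delta^{-1}(\rho+I)$. We take the supremum over $\beta$ in each cell and sum, to get
$$
\sum_{i=1}^N\|\eta_\delta*(G_i-G_{i-1})\|_{L^1(\R^3)}\le C\delta^{-3/2}.
$$
Let $G^\e$ be the step function equal to $G_i$ on $(x_{i-1},x_i)$. By \eqref{eq:Gv}, $\|G^\e-\eta_\delta*G^\e\|_{L^1}\le C\delta$. For $0<h<1$, the choice $\delta=h^{2/5}$ yields
\begin{equation}\label{eq:besov}
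\int_0^{1-h}\|G^\e(x+h)-G^\e(x)\|_{L^1(\R^3)}\,dx\le C\big(\delta+h\delta^{-3/2}\big)\le Ch^{2/5}.
\end{equation}
The increments in $v$ are $O(|h|)$ by \eqref{eq:Gv}. Finally $|v_1\psi f_i-G_i|\le|G_i-G_{i-1}|$, and the same interpolation gives
\begin{equation}\label{eq:Gf}
\|v_1\psi f^\e-G^\e\|_{L^1((0,1)\times\R^3)}\le C\e^{2/5}.
\end{equation}

\subsection{Integrability with a singular weight and compactness}

\begin{lemma}\label{lem:compact}
The sequence $(f^\e)$ is relatively compact in $L^1((0,1)\times\R^3)$ and bounded in $L^{183/181}$.
\end{lemma}

\pf{Lemma~\ref{lem:compact}} The $L^2$ bound on $\rho$ excludes concentration at $x=0$ and $x=1$. By \eqref{eq:Gv}--\eqref{eq:Gf} and the Riesz--Kolmogorov theorem, $v_1\psi f^\e$ is relatively compact in $L^1$ for every $\psi$.

It remains to control small $v_1$ and large $v$. For $R\ge1$ we have $\sup_{|v_1|\le R}f\le\int_{-R}^R(f+|\p_{v_1}f|)\,dv_1$. As in \cite{PS}, this gives
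$$
\int_0^1\!\!\int_{|v|\le R}\frac f{|v_1|^{1/2}}\,dv\,dx\le C_R\int_0^1(\rho+I)\,dx\le C_R .
$$
So the mass in $\{|v|\le R,\ |v_1|\le\delta\}$ is at most $C_R\sqrt\delta$. By \eqref{eq:L2}, the mass in $\{|v|\ge R\}$ is at most $CR^{-s}$. Compactness follows.

Sobolev's inequality for $\la v\ra^{-3/2}\sqrt f$ gives $\|\la v\ra^{-3}f\|_{L^3(\R^3)}\le C(I+\rho)$. Then
$$
\int f^{183/181}dv=\int\big(\la v\ra^sf\big)^{180/181}\big(\la v\ra^{-3}f\big)^{3/181}dv\le C\rho_s^{180/181}(I+\rho)^{3/181},
$$
and the right-hand side is bounded in $L^1(0,1)$. \qed

\subsection{Existence for the approximate problem}\label{sec:exist}

\pf{Lemma~\ref{lem:exist}} In this proof the constants depend on $\e$. The matrix $a=k_\e A$ and its divergence $-2k_\e z$ are bounded. Let $g=(g_i)\ge0$ have mass $M$. We freeze the coefficients and consider
\begin{equation}\label{eq:lin}
\lambda f_i+\frac{|v_1|}\e(f_i-\tilde f_i)-\dv\Big[(a*g_i)\nabla f_i-(\dv a*g_i)f_i+\e(\nabla f_i+vf_i)\Big]=\lambda g_i .
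\end{equation}
Here $\tilde f_i=f_{i-1}\ind_{v_1>0}+f_{i+1}\ind_{v_1<0}$ depends linearly and monotonically on $f$. The convolutions are bounded uniformly in $g$, and depend continuously in $L^\infty$ on $g\in L^1$.

Let $\omega=e^{\delta|v|^2}$, $\mathcal X=L^2(\omega\,dv)^N$ and $\mathcal Y=\{f\in\mathcal X:\ |\nabla f|,\ |v|f\in\mathcal X\}$. The embedding $\mathcal Y\subset\mathcal X$ is compact, and $\mathcal X\subset(L^1)^N$. Testing \eqref{eq:lin} with $\omega u_i$ and summing, we write it as
$$
\lambda(f,u)_{\mathcal X}+\mathcal B(f,u)=\lambda(g,u)_{\mathcal X},\qquad u\in\mathcal Y .
$$
For $\delta<\min_b1/T_b$, the form $\mathcal B$ is continuous on $\mathcal Y$. In $\mathcal B(f,f)$, the diffusion and the drift $\e v$ contribute at least
$$
\sum_i\int\Big[\frac\e2|\nabla f_i|^2+(\e\delta-C\delta^2)|v|^2f_i^2-\frac{3\e}2f_i^2\Big]\omega\,dv ,
$$
with $C$ independent of $\delta$. We fix $\delta$ so small that $\e\delta-C\delta^2>0$. The other terms are $O(\|f\|_{\mathcal X}\|f\|_{\mathcal Y})$. By the compact embedding (Ehrling's lemma),
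\begin{equation}\label{eq:garding}
\mathcal B(f,f)\ge c\|f\|_{\mathcal Y}^2+\|f\|_{\mathcal X}^2-C\|f\|_{L^1}^2 .
\end{equation}
For $\lambda$ large, the Lax--Milgram theorem gives a unique solution $f\in\mathcal Y$. Since $\mathcal B(f^+,f^-)\le0$, the choice $u=-f^-$ shows that $f\ge0$. The choice $u_i=1/\omega$ shows that $f$ has mass $M$.

The last term in \eqref{eq:garding} is therefore a fixed number. Take $R^2$ larger than this number, and so large that the closed convex set
$$
\mathcal K=\{g\ge0\ \text{of mass }M,\ \|g\|_{\mathcal X}\le R\}
$$
is not empty. For $g\in\mathcal K$,
$$
(\lambda+1)\|f\|_{\mathcal X}^2+c\|f\|_{\mathcal Y}^2\le\lambda R\|f\|_{\mathcal X}+R^2 .
$$
Hence $g\mapsto f$ maps $\mathcal K$ into a compact subset of itself, and it is continuous by uniqueness. Schauder's theorem provides a fixed point, which solves \eqref{eq:scheme}. If $U_0=U_1=0$, uniqueness allows us to work throughout with rotation invariant functions.

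To prove \eqref{eq:entropy}, let $\beta_\eta(t)=(t+\eta)\ln(t+\eta)-\eta\ln\eta$ with $0<\eta\le1$. We may test \eqref{eq:scheme} with $\beta_\eta'(f_i)$. By convexity, $(f_i-\tilde f_i)\beta_\eta'(f_i)\ge\beta_\eta(f_i)-\beta_\eta(\tilde f_i)$, and the sum over $i$ telescopes. We let $\eta\to0$. The terms quadratic in $\nabla f_i$ converge monotonically. The others converge by domination, since $|\beta_\eta(t)|\le C(\sqrt t+t^2)$. We obtain
$$
\int_0^1(D+\e J)\,dx+\sum_b\int_{\Sigma_b}|v_1|\Big[(\gamma_b\ln\gamma_b)(v)-(\gamma_b\ln\gamma_b)(\check v)\Big]dv\le3\e M .
$$
By \eqref{eq:bc} and convexity, the term of plate $b$ is at least
$$
\al_b\int_{\Sigma_b}|v_1|\Big[\gamma_b\ln\gamma_b-j_b\mu_b\ln(j_b\mu_b)\Big]dv=\al_b\cE_b-\frac{q_b}{T_b},
$$
which gives \eqref{eq:entropy}. \qed

\subsection{Existence for the Landau equation}

\pf{Theorem~\ref{thm:main}} By Lemma~\ref{lem:compact}, along a subsequence, $f^\e\to f$ in $L^1$ and $f^\e(x)\to f(x)$ in $L^1(\R^3)$ for almost every $x$. The limit has mass $M$. Properties (i) and (ii), as well as $I\in L^1$, follow from Lemmas~\ref{lem:fisher}, \ref{lem:L2}, \ref{lem:compact} and from \eqref{eq:Gv}--\eqref{eq:Gf}.

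\smallskip\noindent{\it The traces.} We know that $c\le j_b^\e\le C$ and $\cE_b^\e\le C$. By the Dunford--Pettis theorem, \eqref{eq:bc} and \eqref{eq:L2}, we may assume that $\gamma_b^\e\rightharpoonup\gamma_b$ weakly in $L^1(|v_1|\la v\ra^2dv)$. The linear relation \eqref{eq:bc} passes to the limit, with $j_b\ge c$, and $q_b^\e\to q_b$. By \eqref{eq:L2} we have $\e\int\rho_2^\e\,dx\le\e R^2M+CR^{-s}$ for every $R\ge1$, so this quantity tends to zero. Then (iii) follows from \eqref{eq:balance} with $i=N$.

\smallskip\noindent{\it The collision term.} The functions $k_\e^{1/2}L\sqrt{F^\e}$ are bounded in $L^2((0,1)\times\R^6)$. Moreover $\sqrt{F^\e}\to\sqrt F$ in $L^1(0,1;L^2(\R^6))$. The weak limit is thus identified in the sense of distributions on $\{r>0\}$, and
\begin{equation}\label{eq:weaklim}
k_\e^{1/2}L\sqrt{F^\e}\rightharpoonup k^{1/2}L\sqrt F\quad\text{weakly in }L^2((0,1)\times\R^6).
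\end{equation}
In particular $D\in L^1$, and \eqref{eq:clausius} follows from \eqref{eq:entropy} by lower semicontinuity.

Let $\varphi\in C_c^\infty([0,1]\times\R^3)$, and let $\varphi^\e=\varphi(x_{i-1},\cdot)$ on the cell $(x_{i-1},x_i)$. Choose $\psi$ equal to $1$ for all velocities in the support of $\varphi$. A summation by parts in \eqref{eq:scheme} gives
$$
\int v_1\gamma_1^\e\varphi(1,v)\,dv-\int v_1\gamma_0^\e\varphi(0,v)\,dv-\int_0^1\!\!\int G^\e\,\p_x\varphi\,dv\,dx=\int_0^1\la Q_\e(f^\e),\varphi^\e\ra\,dx+O(\e).
$$
By \eqref{eq:Gf}, the left-hand side tends to that of \eqref{eq:weak}. On the right-hand side, set $W^\e=k_\e^{1/2}\sqrt{F^\e}\,L\Phi^\e$. We have $k_\e|L\Phi^\e|^2\le C_\varphi\min(r,1/r)$, and $k_\e^{1/2}L\Phi^\e\to k^{1/2}L\Phi$ for $r>0$. So, for almost every $x$, $W^\e(x)$ converges to $k^{1/2}\sqrt F\,L\Phi$ in $L^2(\R^6)$. Also $\|W^\e(x)\|_{L^2}^2\le C_\varphi Y^\e(x)$. By Lemma~\ref{lem:equi} and Vitali's theorem, the convergence is strong in $L^2((0,1)\times\R^6)$. Together with \eqref{eq:weaklim}, this proves \eqref{eq:weak}.

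\smallskip\noindent{\it Strict dissipation.} Suppose that $D=0$ almost everywhere. The right-hand side of \eqref{eq:weak} then vanishes, so $f$ does not depend on $x$ and $f=\gamma_0=\gamma_1$. For $v_1>0$, the functions $g_+(v)=f(v)$ and $g_-(v)=f(\check v)$ satisfy
$$
g_+=(1-\al_0)g_-+\al_0j_0\mu_0,\qquad g_-=(1-\al_1)g_++\al_1j_1\mu_1 .
$$
This system is invertible, so $g_\pm$ are linear combinations of $\mu_0$ and $\mu_1$. Since $\sqrt f\in H^1_{\rm loc}(\R^3)$, they agree on the plane $v_1=0$. Then $j_0\mu_0=j_1\mu_1$ on that plane. As $j_b>0$, we conclude that $(T_0,U_0)=(T_1,U_1)$. \qed

\section{Plates at rest: estimates on moments and on the heat flux}\label{sec:rest}

In the heat transfer problem the solution can be taken invariant under rotations around $e_1$. Particles with a large tangential speed are then spread over long circles, and they seldom have close velocities. This allows us to bound every moment.

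\begin{thm}\label{thm:rest}
Assume that $U_0=U_1=0$. The solution of Theorem~\ref{thm:main} can be chosen invariant under rotations around $e_1$, and such that
\begin{equation}\label{eq:moments}
\int_0^1(1+\rho)\int\la v\ra^nf\,dv\,dx<\infty\qquad\text{for all }n\ge0 .
\end{equation}
The heat flux $q=\frac12\int v_1|v|^2f\,dv$ does not depend on $x$, and $q=q_1=-q_0$. If $T_0\ne T_1$, then
$$
0<\int_0^1D\,dx\le q\Big(\frac1{T_1}-\frac1{T_0}\Big).
$$
\end{thm}

\subsection{An average over circles}

We set $\sigma=1+|v_1|+|v_{*1}|$. We denote by $[\,\cdot\,]$ the average over the rotations of $v_*$ around $e_1$, with $v$ fixed. These rotations preserve $\Lambda$, $\sigma$ and $z_1$.

\begin{lemma}\label{lem:circle}
Let $n\ge2$ and $\cZ=\{r<\Lambda^{-2n-2}\}$. There are $c,C,\eta_0>0$, depending only on $n$, such that whenever $\sigma^2\le\eta_0\Lambda$,
$$
\big[\ind_{\cZ^c}\,r^{-1}\big]\le C\,\frac{\ln\Lambda}\Lambda,\qquad\big[\ind_{\cZ^c}\,k_\e\,(r^2-5z_1^2)\big]\ge\frac c\Lambda .
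$$
\end{lemma}

\pf{Lemma~\ref{lem:circle}} For $\eta_0\le1/2$ we have $\Lambda\ge2$, and the larger of $|v_\perp|$, $|v_{*\perp}|$ lies in $[\Lambda/2,\Lambda]$. Let $d$ be the minimum of $r$ over the rotations, and let $\vartheta\in[-\pi,\pi]$ be the angle of rotation counted from a minimum point. Then
$$
\frac{\Lambda|\vartheta|}{2\pi}\le r\le d+\Lambda|\vartheta|,\qquad r\le2\Lambda .
$$
The first estimate follows by integrating $\min\big(\Lambda^{2n+2},2\pi/(\Lambda|\vartheta|)\big)$.

In the second estimate, the integrand is at least $c/r$ where $r\ge4\sigma$. This is enough if $d\ge4\sigma$. Assume that $d<4\sigma$. The integrand can be negative only where $r<3|z_1|$, and there it is at least $-5/|z_1|$. The corresponding angles have measure at most $C|z_1|/\Lambda$, so the negative part has average at most $C/\Lambda$. On the other hand, for $8\pi\sigma/\Lambda\le|\vartheta|\le\pi$ we have $4\sigma\le r\le2\Lambda|\vartheta|$. The average is therefore at least
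$$
\frac1\Lambda\Big(c\ln\frac\Lambda{8\sigma}-C\Big).
$$
Since $\Lambda/\sigma\ge1/\eta_0$, this exceeds $1/\Lambda$ when $\eta_0$ is small. \qed

\subsection{Upper bounds on the moments}

\pf{Theorem~\ref{thm:rest}} We use the rotation invariant solutions of Lemma~\ref{lem:exist}. Fix an integer $n\ge2$, on which the constants now depend. We combine two multipliers,
$$
\varphi=v_1^2\la v\ra^{n+1}-\la v\ra^{n+2}.
$$
The first one detects the scattering of fast particles away from the plane $v_1=0$. The second one absorbs its flux at the plates. Indeed, by Young's inequality, both $\varphi$ and $v\cdot\nabla\varphi-\Delta\varphi$ are at most $C(1+|v_1|)^{2n+4}$. So \eqref{eq:balance}, \eqref{eq:even} and Lemma~\ref{lem:normal} give
\begin{equation}\label{eq:Qup}
\int_0^1\la Q_\e(f),\varphi\ra\,dx\le C .
\end{equation}

We now bound the same quantity from below. We have
$$
\nabla^2\varphi=2\la v\ra^{n+1}e_1\otimes e_1+O\big((1+|v_1|)\la v\ra^n\big).
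$$
Let $w=\max(\la v\ra,\la v_*\ra)^{n+1}$, which is comparable to $\Lambda^{n+1}$. From \eqref{eq:LL},
$$
L\cdot L\Phi\ge\Psi:=2w\,(r^2-5z_1^2)-Cr^2\sigma\Lambda^n .
$$
Take $\cZ$ as in Lemma~\ref{lem:circle}, so that $rH^2\le C$ on $\cZ$. Since $F$ is invariant under the rotations of $v_*$, \eqref{eq:split} yields
$$
\la Q_\e(f),\varphi\ra\ge\frac12\iint F\,\big[\ind_{\cZ^c}k_\e\Psi\big]\,dv\,dv_*-C\rho\sqrt D .
$$
Let $0<\eta\le\eta_0$. Where $\sigma^2\le\eta\Lambda$, Lemma~\ref{lem:circle} gives
$$
\big[\ind_{\cZ^c}k_\e\Psi\big]\ge c\Lambda^n-C\sigma\Lambda^{n-1}\ln\Lambda\ge(c-C\sqrt\eta)\Lambda^n,
$$
and we fix $\eta$ so that the last constant is positive. Elsewhere $\Lambda\le\sigma^2/\eta$, and $|\ind_{\cZ^c}k_\e\Psi|\le C\Lambda^{3n+3}\le C\sigma^{6n+6}$. In both cases the average is at least $c\Lambda^n-C\sigma^{6n+6}$. By Lemma~\ref{lem:normal}, $\iint F\sigma^{6n+6}\le C\rho(1+\rho)$. Thus
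$$
\la Q_\e(f),\varphi\ra\ge c\,\rho\,\rho_n-C\rho\,(1+\rho+\sqrt D).
$$
With \eqref{eq:Qup} and Lemma~\ref{lem:L2}, we get $\int_0^1\rho\rho_n\,dx\le C$ uniformly in $\e$. Since $\rho\ge c$, Fatou's lemma gives \eqref{eq:moments}.

We turn to the heat flux of the limit. In \eqref{eq:weak} we take $\varphi=\frac12\theta(x)|v|^2\chi(v/R)$, where $\theta\in C^\infty([0,1])$ and $\chi\in C_c^\infty(\R^3)$ equals $1$ on the unit ball. Then $k|L\Phi|^2\le C_\theta\,r$ uniformly in $R$, and $L\Phi=0$ for $|v|,|v_*|<R$. By \eqref{eq:moments}, $rF$ is integrable on $(0,1)\times\R^6$. So the collision term tends to zero as $R\to\infty$, and
$$
\theta(1)\,q_1+\theta(0)\,q_0=\int_0^1\theta'(x)\,q(x)\,dx .
$$
This means that $q(x)=q_1=-q_0$ almost everywhere. The last assertion of the theorem is now Theorem~\ref{thm:main} (iv). \qed

\end{document}
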